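\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\HR}{\mathbb{H}^2\times\mathbb{R}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ab}{\mathrm{ab}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{intro}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{defn}{Definition}
\newtheorem*{cnv}{Conventions}

\title{Profinite rigidity for Seifert fibre spaces\\ via first homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wilkes determined when two closed orientable Seifert fibre spaces have fundamental groups with the same finite quotients. We give a short proof of his theorem, using only the Lefschetz fixed point formula and a computation in an abelianisation. We also amend the statement in one case: over a non-orientable base there are non-rigid $\HR$ manifolds which are not surface bundles.
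\end{abstract}

\section{Introduction}

How much of a 3-manifold can be read from the deck groups of its finite regular covers? These groups are the finite quotients of the fundamental group, and knowing them is equivalent to knowing its profinite completion \cite{DFPR82}.

\begin{defn}
A closed orientable 3-manifold $M$ is \emph{profinitely rigid} if every closed orientable 3-manifold $N$ with $\widehat{\pi_1N}\cong\widehat{\pi_1M}$ has $\pi_1N\cong\pi_1M$.
\end{defn}

One dimension lower, Bridson, Conder and Reid \cite{BCR16} proved that finite quotients tell Fuchsian groups apart. Xu \cite{Xu26} has recently done the same for lattices in $\mathrm{PSL}_2(\mathbb C)$. Rigidity fails for some Sol manifolds \cite{Fun13}, and Hempel \cite{Hem14} showed that it fails for some mapping tori of periodic surface homeomorphisms. Wilton and Zalesskii \cite{WZ17,WZ19} proved that if two closed orientable 3-manifold groups have isomorphic completions and one of the manifolds is Seifert fibred, then so is the other. The remaining problem, of comparing Seifert fibre spaces with each other, is the subject of Wilkes's theorem \cite[Theorem 5.1]{Wil17}.

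This paper gives an elementary proof of that theorem. Write $M^{(k)}$ for the manifold obtained from $M$ by multiplying all its Seifert invariants $q_i/p_i$ by an integer $k$ prime to the $p_i$. Together with the result of Wilton and Zalesskii, which is used only to pass to arbitrary 3-manifolds, our Theorem \ref{main} gives the following.

\begin{intro}
Let $M$ be a closed orientable Seifert fibre space.
\begin{itemize}
\item If the geometry of $M$ is not $\HR$, then $M$ is profinitely rigid.
\item If it is $\HR$, the closed orientable 3-manifolds whose groups have the same finite quotients as $\pi_1M$ are exactly the $M^{(k)}$. When the base is orientable, $M$ is the mapping torus of a periodic map $\phi$, and the $M^{(k)}$ are the mapping tori of the powers $\phi^l$ with $l$ prime to the order of $\phi$.
\end{itemize}
\end{intro}

This differs from the statement in \cite{Wil17} (we refer to the arXiv version) in one respect. There every non-rigid $M$ is said to be a surface bundle. Over a non-orientable base this holds for the double cover to which that paper reduces, but not for $M$ itself; Example \ref{example} is a counterexample. In all other cases the two statements agree. We do not discuss the separate results of \cite{Wil17} on manifolds with boundary.

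Wilkes regards $\pi_1M$ as an extension of the base orbifold group $B$, and computes the action of automorphisms of $\widehat B$ on $H^2(\widehat B;\Z/n)$ from a resolution over the completed group ring. His proof also needs cohomological goodness, the rigidity and torsion theorems of \cite{BCR16}, a case analysis of Euclidean orbifolds, and the triviality of the centre of a profinite hyperbolic surface group. The generalisations by Piwek \cite{Piw23} and by Ma and Wang \cite{MW23} also go through second cohomology.

None of these inputs is needed here. Counting fixed points on finite covers of the base identifies both the cone points (Proposition \ref{cones}) and, over a hyperbolic base, the fibre (Proposition \ref{fibre}). The Euler number and the Seifert invariants then come together from abelianising one relation of $\pi_1M$ (Proposition \ref{homology}).

These steps have precedents. That the homology representation of a finite group acting on a surface determines the branching data is known; see Rojas \cite{Roj07}. Its faithfulness in genus at least two is due to Hurwitz. Wilkes himself abelianises the base orbifold group in the bounded case, where he has peripheral subgroups to work with. Our observation is that for closed manifolds the abelianisation of $\pi_1M$ replaces the whole cohomological calculation.

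\begin{cnv}
Throughout the paper:
\begin{itemize}
\item manifolds and orbifolds are closed and connected, 3-manifolds are orientable, and the singular points of 2-orbifolds are cone points;
\item maps of profinite groups are continuous, and $\Delta^{\ab}$ is the quotient of a profinite group $\Delta$ by its closed commutator subgroup;
\item objects attached to a second manifold or orbifold carry a prime.
\end{itemize}
\end{cnv}

\section{Preliminaries}

We use only the first properties of the profinite completion $\widehat G$ of a finitely generated residually finite group $G$; see \cite[Chapter 3]{RZ00}. Taking closures is a bijection from finite index subgroups $K\le G$ to open subgroups of $\widehat G$. It preserves index and normality, and $\overline K=\widehat K$. For any normal subgroup $N$ we have $\widehat{G/N}=\widehat G/\overline N$. In particular $\widehat G^{\ab}=H_1(G)\otimes\Zh$, so $\widehat G$ determines $H_1(G)$. Also $G$ is abelian, or virtually abelian, exactly when $\widehat G$ is.

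Elements of a profinite group can be raised to powers in $\Zh$. The additive group of $\Zh$ is torsion-free, $\Zh/n\Zh=\Z/n$, and every unit of $\Z/n$ lifts to a unit of $\Zh$.

\section{Profinite completions of 2-orbifold groups}

A 2-orbifold $O$ with $\chi(O)\le0$ is a quotient $X/B$, where $X$ is the Euclidean or hyperbolic plane and $B=\pi_1^{\mathrm{orb}}O$ is a discrete group of isometries. The group $B$ is residually finite and virtually torsion-free. If $O$ is orientable, of genus $g$ and with cone points of orders $p_1,\dots,p_r\geq 2$, then
\[
B=\big\langle a_1,\dots,a_r,u_1,v_1,\dots,u_g,v_g \;\big|\; a_i^{p_i},\ a_1\cdots a_r[u_1,v_1]\cdots[u_g,v_g]\big\rangle ,
\]
where $a_i$ generates the stabiliser of a point above the $i$th cone point. See \cite[\S2]{Sco83}.

Call an open normal subgroup $\Delta$ of $\widehat B$ \emph{small} if $K=\Delta\cap B$ is torsion-free and preserves orientation. The small subgroups form a base of neighbourhoods of $1$. For small $\Delta$, the finite group $Q=\widehat B/\Delta=B/K$ acts faithfully by isometries on the orientable surface $S=X/K$, and $\Delta^{\ab}=H_1(S)\otimes\Zh$ as $Q$-modules. If $f\in Q$ is non-trivial and preserves orientation, then it is a non-trivial rotation near each fixed point, so each has index $1$. The Lefschetz formula therefore reads
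\begin{equation}\label{lefschetz}
|\mathrm{Fix}_S(f)|=2-\mathrm{tr}\big(f\mid\Delta^{\ab}\big).
\end{equation}
The right-hand side is defined in terms of $\widehat B$ alone.

\begin{prop}\label{cones}
Let $O,O'$ be orientable 2-orbifolds with $\chi\le0$, and suppose that $\widehat B$ and $\widehat{B'}$ are identified by an isomorphism. Then $g=g'$, $r=r'$ and, after renumbering, $\gen{a_i'}$ is conjugate to $\gen{a_i}$ in $\widehat B$ for each $i$. In particular $p_i'=p_i$.
\end{prop}

\begin{proof}
The genera agree because $H_1(B)$ has torsion-free rank $2g$.

Let $\Delta$ be small for both $B$ and $B'$, so that $Q$ acts on two surfaces $S$ and $S'$. The points with non-trivial stabiliser form the $Q$-sets
\[
Y=\bigsqcup_{i=1}^{r} Q/C_i,\qquad Y'=\bigsqcup_{j=1}^{r'} Q/C_j',
\]
where $C_i$ and $C_j'$ are the isomorphic images of $\gen{a_i}$ and $\gen{a_j'}$ in $Q$. By \eqref{lefschetz}, each $f\ne1$ fixes equally many points of $Y$ and of $Y'$.

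This forces $Y\cong Y'$. Indeed, let $C$ be a stabiliser of largest order occurring in either set. A generator of $C$ fixes a point of the other set, whose stabiliser contains $C$ and so equals $C$. Delete an orbit $Q/C$ from each set and repeat.

Hence $r=r'$, and there are a permutation $\sigma$ and elements $\gamma_i\in\widehat B$ with
\[
\gen{a'_{\sigma(i)}}\,\Delta=\gamma_i\gen{a_i}\gamma_i^{-1}\Delta\qquad(1\le i\le r).
\]
The solutions $(\sigma,\gamma_1,\dots,\gamma_r)$ form a non-empty closed subset of $\mathrm{Sym}(r)\times\widehat B^{\,r}$, which shrinks as $\Delta$ does. By compactness one solution serves for all $\Delta$. Finite subgroups are closed, so for this solution $\gen{a'_{\sigma(i)}}=\gamma_i\gen{a_i}\gamma_i^{-1}$.
\end{proof}

\section{Seifert fibre spaces}

We fix notation and list the classical facts that we need; see \cite{Orl72,NR78,Sco83}. An oriented Seifert fibre space can be written
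\[
M=M(\Sigma;\ q_0/p_0,\dots,q_r/p_r),
\]
where $\Sigma$ is the surface underlying the base orbifold $O$, the fractions are in lowest terms, $p_0=1$, and $p_1,\dots,p_r\ge2$ are the orders of the cone points. The Euler number is $e=-\sum_{i=0}^r q_i/p_i$. We put $P=\mathrm{lcm}(p_0,\dots,p_r)$, so that $Pe\in\Z$, and for $k$ prime to $P$ we put
\[
M^{(k)}=M(\Sigma;\ kq_0/p_0,\dots,kq_r/p_r).
\]
According as $\Sigma$ is orientable or not, $G=\pi_1M$ has the presentation
\begin{gather}
\big\langle a_i,u_j,v_j,h\;\big|\; h\text{ central},\ a_i^{p_i}h^{q_i},\ a_0\cdots a_r[u_1,v_1]\cdots[u_g,v_g]\big\rangle,\label{pres}\\
\big\langle a_i,v_j,h\;\big|\; [a_i,h],\ v_jhv_j^{-1}h,\ a_i^{p_i}h^{q_i},\ a_0\cdots a_rv_1^2\cdots v_g^2\big\rangle.\label{presn}
\end{gather}
Here $h$ is a regular fibre and $G/\gen h=B$. As in \cite{Wil17}, call $M$ \emph{generic} if its geometry is not $\mathbb S^3$, $\mathbb S^2\times\mathbb R$ or $\mathbb E^3$; equivalently, if $G$ is not virtually abelian.

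\begin{enumerate}
\item[(S1)] Oriented Seifert fibrations are classified by $\Sigma$, $e$ and the unordered list of pairs $(p_i,\,q_i\bmod p_i)$, $i\geq1$. Reversing the orientation negates $e$ and the $q_i$. A generic $M$ has only one fibration up to homeomorphism. Seifert fibre spaces with isomorphic infinite fundamental groups are homeomorphic.
\item[(S2)] $M$ is generic exactly when $\chi(O)<0$, or $\chi(O)=0$ and $e\ne0$. It has the geometry $\HR$ exactly when it is generic and $e=0$.
\item[(S3)] If $M$ is generic and $K\le B$ is a torsion-free orientation-preserving subgroup of finite index, then the preimage of $K$ in $G$ is the group
\[
\big\langle x_1,y_1,\dots,x_s,y_s,h\;\big|\;h\text{ central},\ [x_1,y_1]\cdots[x_s,y_s]=h^d\big\rangle
\]
of a circle bundle over $X/K$, where $s\ge1$ and $d=\pm[B:K]\,e$.
\item[(S4)] If $\Sigma$ is non-orientable, its orientation cover induces a double cover of $M$. This has Euler number $2e$, and its list of pairs is that of $M$ taken twice. For generic $M$, its group is the centraliser of $h$.
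\end{enumerate}

Let $M$ be generic, and let $\Lambda$ be the closure of $\gen h$ in $\widehat G$. The group in (S3) maps to the Heisenberg group $\gen{x,y}$ over $\Z/n$ by sending $x_1,y_1,h$ to $x^d,y,[x,y]$ and the other generators to $1$. The image of $h$ has order $n$, and $n$ is arbitrary. Hence $\alpha\mapsto h^\alpha$ is an isomorphism $\Zh\to\Lambda$, and we have an exact sequence
\begin{equation}\label{ses}
1\to\Lambda\cong\Zh\to\widehat G\to\widehat B\to1 .
\end{equation}
In particular $G$ is residually finite, as of course it is when $M$ is not generic.

The next lemma, essentially from \cite[\S\S4--5]{Hem14}, serves only to translate our result into the language of surface bundles. Write $M_\phi$ for the mapping torus of $\phi$.

\begin{lem}\label{bundles}
The $\HR$ manifolds with orientable base are the manifolds $M=M_\phi$, for $\phi$ a periodic orientation-preserving homeomorphism of an orientable surface $S$ of genus at least two. The $M_{\phi^l}$ with $l$ prime to the order of $\phi$ are exactly the $M^{(k)}$ with $k$ prime to $P$.
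\end{lem}

\begin{proof}
A pair $(S,\phi)$ with $\phi$ of order $n$ amounts to an orientable hyperbolic orbifold $O=S/\gen\phi$ and a surjection $\rho\colon B\to\Z/n$ which is injective on each $\gen{a_i}$; the map $\phi$ is the deck transformation $1\in\Z/n$. Then
\[
\pi_1M_\phi=\{(b,t)\in B\times\Z : \rho(b)=t \bmod n\}.
\]
Put $a_0=1\in B$, and lift $\rho(a_0),\dots,\rho(a_r)$ to integers $t_i$ with sum zero. The elements $h=(1,-n)$ and $(a_i,t_i)$, with any lifts of the $u_j$ and $v_j$, satisfy the relations \eqref{pres} for $q_i/p_i=t_i/n$. The resulting map from the group \eqref{pres} to $\pi_1M_\phi$ is an isomorphism on $\gen h$ and on the quotient $B$. So $M_\phi\cong M(\Sigma;t_0/n,\dots,t_r/n)$ by (S1), and $e=0$. Every $M$ over $O$ with $e=0$ arises in this way: take $n=P$, $t_i=Pq_i/p_i$ and $\rho(u_j)=\rho(v_j)=0$.

Replacing $\phi$ by $\phi^l$ replaces $\rho$ by $k\rho$, where $kl\equiv1\bmod n$, and so replaces $M$ by $M^{(k)}$. Finally, $M^{(k)}$ depends only on $k\bmod P$ by (S1), and every unit modulo $P$ lifts to a unit modulo its multiple $n$.
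\end{proof}

\section{Theorems}

\begin{theorem}\label{main}
Closed orientable Seifert fibre spaces $M$ and $M'$ satisfy $\widehat{\pi_1M}\cong\widehat{\pi_1M'}$ if and only if
\begin{itemize}
\item $\pi_1M\cong\pi_1M'$, in which case the manifolds are homeomorphic or both spherical; or
\item $M$ has the geometry $\HR$ and $M'\cong M^{(k)}$ for some $k$ prime to $P$.
\end{itemize}
The pairs of the second kind with orientable base are exactly the pairs $(M_\phi,M_{\phi^l})$, where $\phi$ is a periodic orientation-preserving homeomorphism of an orientable hyperbolic surface and $l$ is prime to its order.
\end{theorem}

The last sentence is Lemma \ref{bundles}. For the rest, we first show that an isomorphism of completions respects \eqref{ses}, then read the invariants from first homology, and end with the converse.

The non-generic manifolds can be dismissed at once, as in \cite{Wil17}. Suppose that $\widehat G\cong\widehat{G'}$ and that one of $G,G'$ is virtually abelian. Then both are. If one is finite, then $G\cong G'$. Otherwise each manifold is one of $\mathbb S^2\times\mathbb S^1$, $\mathbb{RP}^3\#\mathbb{RP}^3$ and the six orientable flat manifolds \cite[\S3.5]{Wol67}, whose first homology groups are
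\[
\Z,\quad(\Z/2)^2;\qquad \Z^3,\quad\Z\oplus(\Z/2)^2,\quad\Z\oplus\Z/3,\quad\Z\oplus\Z/2,\quad\Z,\quad(\Z/4)^2 .
\]
Only $\Z$ occurs twice, once for an abelian fundamental group and once for a non-abelian one. So again $G\cong G'$. From now on $M$ and $M'$ are generic.

\subsection{Preservation of the fibre}

\begin{prop}\label{fibre}
The subgroup $\Lambda$ is the set of elements of $\widehat G$ with open centraliser. Hence every isomorphism $\widehat{G'}\to\widehat G$ carries $\Lambda'$ onto $\Lambda$.
\end{prop}

\begin{proof}
The centraliser of $\Lambda$ has index at most two, and is open. Conversely, let $z$ have open centraliser. Then so does its image $\bar z\in\widehat B$, and we must show that $\bar z=1$.

Suppose that $O$ is hyperbolic and $\bar z\neq1$. Choose a small $\Delta$ which centralises $\bar z$ and does not contain it. Then $\bar z$ gives a non-trivial isometry of $S$ acting trivially on $H_1(S)$. It preserves the intersection form, hence the orientation. By \eqref{lefschetz} it has $\chi(S)<0$ fixed points, which is absurd.

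Suppose that $O$ is Euclidean, and let $T\cong\Z^2$ be the group of translations in $B$. The finite group $B/T=\widehat B/\overline T$ acts faithfully on $nT$ for every $n\ge1$, so $\bar z\in\overline T$. We finish with the usual computation of the centre of a Heisenberg group (compare \cite{Piw23}). By (S2) and (S3), the preimage of $T$ in $G$ is $\gen{x,y,h}$, with $h$ central, $[x,y]=h^d$ and $d\ne0$. So $z\in x^\alpha y^\beta\Lambda$ for some $\alpha,\beta\in\Zh$. For some $n\ge1$ the element $z$ commutes with $x^n$ and $y^n$, which gives $h^{nd\beta}=h^{nd\alpha}=1$. Hence $\alpha=\beta=0$.
\end{proof}

\subsection{Action on first homology}

\begin{prop}\label{homology}
Suppose that $\widehat{G'}\cong\widehat G$. Then $\Sigma'\cong\Sigma$, $r'=r$, and there is $\kappa\in\Zh$ such that, after renumbering the exceptional fibres,
\[
p_i'=p_i,\qquad q_i'\equiv\kappa q_i\bmod p_i,\qquad Pe'=\kappa\,Pe .
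\]
\end{prop}

\begin{proof}
Let $\Phi\colon\widehat{G'}\to\widehat G$ be an isomorphism. By Proposition \ref{fibre}, $\Phi(h')=h^\lambda$ for a unit $\lambda\in\Zh$, and $\Phi$ induces an isomorphism $\widehat{B'}\to\widehat B$. The surface $\Sigma$ is orientable exactly when $\Lambda$ is central, so both bases are orientable or neither is.

Suppose first that both are. Proposition \ref{cones} gives $\Sigma'\cong\Sigma$, $r'=r$ and, after renumbering, $p_i'=p_i$. It also shows that
\[
\Phi(a_i')\ \text{ is conjugate to }\ a_i^{k_i}h^{m_i}\qquad\text{for some }k_i\in\Z,\ m_i\in\Zh .
\]
This holds for $i=0$ as well, since $a_0'$ is a power of $h'$. Applying $\Phi$ to the relator $(a_i')^{p_i}(h')^{q_i'}$ gives an equation in $\Lambda\cong\Zh$:
\begin{equation}\label{local}
\lambda q_i'=k_iq_i-p_im_i\qquad(0\le i\le r).
\end{equation}
Applying $\Phi$ to the last relator of \eqref{pres} shows that $\sum_i(k_ia_i+m_ih)$ vanishes in $\widehat G^{\ab}=H_1(G)\otimes\Zh$. It is therefore a $\Zh$-linear combination of the abelianised relators of $G$. That is, in the free $\Zh$-module on the generators,
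\[
\sum_i(k_ia_i+m_ih)=\mu\sum_ia_i+\sum_i\nu_i\,(p_ia_i+q_ih)
\]
for some $\mu,\nu_i\in\Zh$. Comparing coefficients gives $k_i=\mu+p_i\nu_i$ and $\sum_i m_i=\sum_i\nu_iq_i$. So \eqref{local} becomes
\[
\lambda q_i'-\mu q_i=p_i\,(\nu_iq_i-m_i),\qquad\text{where}\quad\sum_i(\nu_iq_i-m_i)=0 .
\]
Put $\kappa=\lambda^{-1}\mu$. Reducing the $i$th equation modulo $p_i$ gives $q_i'\equiv\kappa q_i$. Multiplying it by $P/p_i$ and summing over $i$ gives $Pe'=\kappa\,Pe$.

If neither base is orientable, then $\Phi$ restricts to an isomorphism between the centralisers of $\Lambda'$ and $\Lambda$. These are the completed fundamental groups of the double covers in (S4), which are generic with orientable base. By the first case, $\Sigma$ and $\Sigma'$ have homeomorphic orientation covers, and so are homeomorphic. The first case also gives $\kappa$ such that the lists $(p_i',\,q_i'\bmod p_i')$ and $(p_i,\,\kappa q_i\bmod p_i)$ agree when each is taken twice, and $2Pe'=2\kappa\,Pe$. So the lists themselves agree, and $Pe'=\kappa\,Pe$.
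\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, `only if']
By Proposition \ref{homology} the integer $Pe'$ is a multiple of the integer $Pe$ in $\Zh$, and hence in $\Z$. By symmetry, $e'=\pm e$.

If $e\ne0$, then $(\kappa\mp1)Pe=0$ forces $\kappa=\pm1$, because $\Zh$ is torsion-free. So $M'$ has the invariants of $M$ with one of its two orientations, and $M'\cong M$ by (S1).

If $e=0$, the geometry is $\HR$ by (S2). Choose an integer $k\equiv\kappa\bmod P$. It is prime to each $p_i$, because $q_i'$ is. By (S1), $M'\cong M^{(k)}$.
\end{proof}

\subsection{The converse}

For orientable base the remaining implication is Hempel's theorem \cite{Hem14}. We follow Wilkes's idea of rescaling the fibre by a unit of $\Zh$. Written on generators, it applies to both kinds of base.

\begin{proof}[Proof of Theorem \ref{main}, `if']
Let $e=0$ and $M'=M^{(k)}$. Choose a unit $\kappa\in\Zh$ congruent to $k$ modulo $P$, and write $k=\kappa+\nu P$. Define $G\to\widehat{G'}$ on the generators of \eqref{pres} or \eqref{presn} by
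\[
h\mapsto(h')^{\kappa},\qquad a_i\mapsto a_i'\,(h')^{\nu q_iP/p_i},\qquad u_j\mapsto u_j',\qquad v_j\mapsto v_j' .
\]
The relator $a_i^{p_i}h^{q_i}$ goes to $(h')^{q_i(-k+\nu P+\kappa)}=1$. The product $a_0\cdots a_r$ goes to $a_0'\cdots a_r'$, since $\sum q_i/p_i=0$, so the last relator is respected. So are the relations saying that a generator centralises or inverts $h$. The induced map $\widehat G\to\widehat{G'}$ is an isomorphism on the kernel and on the quotient in \eqref{ses}, and hence is an isomorphism.
\end{proof}

\begin{example}\label{example}
Let
\[
M=M(\mathbb{RP}^2;\ 0,\ 1/5,\ -1/5),\qquad M^{(2)}=M(\mathbb{RP}^2;\ 0,\ 2/5,\ -2/5).
\]
Here $e=0$ and $\chi(O)=-3/5$, so the two fundamental groups have isomorphic completions. The lists $\{1,-1\}$ and $\{2,-2\}$ differ modulo $5$, even after a change of sign. By (S1) the groups are not isomorphic, and $M$ is not profinitely rigid. On the other hand, \eqref{presn} shows that $H_1(M)$ is generated by $h,a_1,a_2,v_1$ with
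\[
2h=5a_1+h=5a_2-h=a_1+a_2+2v_1=0 .
\]
This group is finite, so $M$ does not fibre over the circle. Thus the second alternative of Theorem \ref{main} cannot be restricted to surface bundles.
\end{example}

\end{document}
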